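# A short proof of the Li–Campbell truncation bound for edge-exchangeable networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Campbell bound the error of truncating an edge-exchangeable $d$-uniform network by means of a constant $B_K$ that is a sum of $2d-1$ multiple integrals. We give an elementary proof, which also shows that $B_K$ is a single integral. The idea is to read a product of gamma densities as a product of Poisson probabilities. We then give short proofs of their companion theorems, with a smaller constant for the truncated posterior. Three of their printed claims need correction; in each case we show why and prove the corrected statement.

## 1. The theorem

### The model

Fix integers $2\le d\le K$ and $N\ge1$. Let $\Gamma_1<\Gamma_2<\cdots$ be the partial sums of independent standard exponential variables, and let $U_1,U_2,\dots$ be i.i.d. and independent of them. For a measurable function $\tau\ge0$, vertex $k$ has rate $\theta_k=\tau(U_k,\Gamma_k)$. This is a series representation of the completely random measure with rate measure
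$$\nu(A)=\int_0^\infty \mathbb P\big(\tau(U_1,\gamma)\in A\big)\,d\gamma,\qquad A\subseteq(0,\infty).$$

The possible edges form the set $\mathbb N^d_{\ne}$ of ordered $d$-tuples of distinct vertices. Edge $i$ has weight $\vartheta_i=\theta_{i_1}\cdots\theta_{i_d}$. Given the rates, each of $N$ rounds adds to each edge $i$ an independent count with law $h(\cdot\mid\vartheta_i)$. Write $\pi(t)=h(0\mid t)$; as in [1], $\pi(0)=1$. Let $I_N$ be the largest vertex in an edge with positive count, with $I_N=0$ if there is none. Truncation to the first $K$ vertices loses nothing when $I_N\le K$.

The standing assumption in [1] is that the expected total count in one round is finite. We need only its consequence
$$\int\big(1-\pi(x_1\cdots x_d)\big)\,\nu(dx_1)\cdots\nu(dx_d)<\infty. \tag{H}$$

For measurable $\varphi$ with values in $[0,\infty]$, define the symmetric function
$$f_\varphi(\gamma)=\mathbb E\,\varphi\Big(\prod_{j=1}^d\tau(U_j,\gamma_j)\Big),\qquad\gamma\in(0,\infty)^d,$$
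and put $f=f_{-\log\pi}$.

### What was known

Campbell, Huggins, How and Broderick [2] treated $d=1$, building on Ishwaran and James [3]. For networks, the main theorem of Li and Campbell [1, §3.2] states that
$$\mathbb P(I_N\le K)\ge e^{-NB_K}\qquad\text{and}\qquad \lim_{K\to\infty}B_K=0.$$
Here $B_K=\sum_{\ell=0}^{d-1}A_\ell+\sum_{\ell=1}^{d-1}D_\ell$, where
$$A_\ell=\binom d\ell\frac{(K-1)!}{(K-1-\ell)!}\,\mathbb E\Big[\Gamma_K^{-\ell}\int_{[0,\Gamma_K]^\ell\times[\Gamma_K,\infty)^{d-\ell}}f(x,y)\,dx\,dy\Big],$$
$$D_\ell=\ell\binom d\ell\frac{(K-1)!}{(K-\ell)!}\,\mathbb E\Big[\Gamma_K^{1-\ell}\int_{[0,\Gamma_K]^{\ell-1}\times[\Gamma_K,\infty)^{d-\ell}}f(x,\Gamma_K,y)\,dx\,dy\Big].$$
In their notation, $B_{K,1}=A_0$, $B_{K,2}=\sum_{\ell\ge1}A_\ell$ and $B_{K,3}=\sum_\ell D_\ell$.

Their proof [1, Appendix B] is the only one I know. After Jensen's inequality, it conditions on the first $K$ atoms and classifies edges by their number of retained vertices. It treats the discarded vertices with the marking theorem and the multivariate Slivnyak–Mecke theorem. It treats the retained vertices with the order-statistics property, with a separate case for vertex $K$. The limit is a further argument through convergence in probability.

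### What is new

Write
$$q_n(s)=e^{-s}\frac{s^n}{n!},\qquad F_m(s)=\sum_{n\ge m}q_n(s),$$
and define
$$J_K(\varphi)=\int_{(0,\infty)^d}f_\varphi(\gamma)\,F_{K-d+1}\big(\max_j\gamma_j\big)\,d\gamma .$$

**Theorem 1.**

(a) $\mathbb P(I_N\le K)\ge e^{-NB_K}$, and $B_K=J_K(-\log\pi)$.

(b) $B_K\to0$, unless $B_K=\infty$ for every $K$.

(c) Put $b_K=J_K(1-\pi)$. Then $\mathbb P(I_N\le K)\ge\max\{e^{-B_K},1-b_K\}^N$, and (H) implies $b_K\to0$.

Part (a) is the Li–Campbell inequality with exactly their constant, for every $d$, series representation and likelihood. The exception in (b) is missing from [1], but it does occur (Example 3). Part (c) repairs this with no added hypothesis: both assertions of their theorem hold for the constant $-\log\max\{e^{-B_K},1-b_K\}$, which is at most $B_K$.

The proof keeps Jensen's inequality from [1] and replaces the rest of the probabilistic argument by one density computation. It uses no point-process theorem, no conditioning on the first $K$ atoms, and no classification of edges. The terms $A_\ell$ and $D_\ell$ appear only in a final check that the two constants agree.

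Weights of the form $F_m$ occur in [2] for $d=1$, and in [1, Appendix C] for individual terms with $d=2$. The identity $B_K=J_K(-\log\pi)$ appears to be new.

## 2. Proof of Theorem 1

We use two facts: a sum of $n+1$ independent standard exponentials has density $q_n$, and a sum of independent Poisson variables is Poisson. All integrands below are nonnegative, so Tonelli's theorem justifies every interchange.

**Lemma 2.** For integers $r\ge1$, $m\ge0$ and a symmetric measurable function $G\ge0$,
$$\mathbb E\sum_{i\in\mathbb N^r_{\ne}:\ \max i\,\ge\, r+m}G(\Gamma_{i_1},\dots,\Gamma_{i_r})=\int_{(0,\infty)^r}G(\gamma)\,F_m\big(\max_j\gamma_j\big)\,d\gamma .$$

*Proof.* Dividing by $r!$, we may restrict the sum to $i_1<\dots<i_r$ and the integral to $\gamma_1<\dots<\gamma_r$. Put $i_0=\gamma_0=0$ and encode $i$ by its gaps $n_j=i_j-i_{j-1}-1\ge0$. The condition $i_r\ge r+m$ becomes $n_1+\dots+n_r\ge m$. By independence of increments, $(\Gamma_{i_1},\dots,\Gamma_{i_r})$ has density
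$$\prod_{j=1}^r q_{n_j}(\gamma_j-\gamma_{j-1}).$$
As a function of $(n_1,\dots,n_r)$, this is the joint mass function of independent Poisson variables whose means add up to $\gamma_r$. Its sum over $n_1+\dots+n_r\ge m$ is therefore $F_m(\gamma_r)$. ∎

**The inequalities.** Let $S_\varphi=\sum_{\max i>K}\varphi(\vartheta_i)$, the sum being over $i\in\mathbb N^d_{\ne}$. Average over the $U_k$ and apply Lemma 2 with $G=f_\varphi$, $r=d$ and $m=K-d+1$. This gives
$$\mathbb E S_\varphi=J_K(\varphi).$$
Given the rates, one round avoids all vertices beyond $K$ with probability
$$Y=\prod_{\max i>K}\pi(\vartheta_i)=\exp(-S_{-\log\pi})\ \ge\ 1-S_{1-\pi},$$
where the last step is the union bound. By Jensen's inequality,
$$\mathbb P(I_N\le K)=\mathbb E[Y^N]\ge(\mathbb EY)^N\ge\max\big\{e^{-J_K(-\log\pi)},\ 1-b_K\big\}^N .$$

**The limits.** For each $s$, the Poisson tail $F_{K-d+1}(s)$ decreases to $0$ as $K\to\infty$. By dominated convergence, $J_K(\varphi)\to0$ whenever it is finite for one $K$. For $\varphi=1-\pi$ it is at most $\int f_{1-\pi}$, which is the integral in (H).

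**The constants agree.** The variable $\Gamma_K$ has density $q_{K-1}$, and
$$\frac{(K-1)!}{(K-1-j)!}\,s^{-j}q_{K-1}(s)=q_{K-1-j}(s).$$
Use this with $j=\ell$ in $A_\ell$ and with $j=\ell-1$ in $D_\ell$. Then sort the coordinates on each side of $\Gamma_K$. Sorting contributes $\ell!(d-\ell)!$ and $(\ell-1)!(d-\ell)!$ respectively, so both prefactors become $d!$. With $\Delta=\{0<\gamma_1<\dots<\gamma_d\}$ and $\gamma_0=0$, we obtain
$$A_\ell=d!\int_\Delta f(\gamma)\Big[\int_{\gamma_\ell}^{\gamma_{\ell+1}}q_{K-1-\ell}(s)\,ds\Big]d\gamma,\qquad D_\ell=d!\int_\Delta f(\gamma)\big[q_{K-\ell}(\gamma_\ell)\big]d\gamma .$$
Since $F_m'=q_{m-1}$, the two brackets equal
$$F_{K-\ell}(\gamma_{\ell+1})-F_{K-\ell}(\gamma_\ell)\qquad\text{and}\qquad F_{K-\ell}(\gamma_\ell)-F_{K-\ell+1}(\gamma_\ell).$$
Taken in the order $A_0,D_1,A_1,\dots,D_{d-1},A_{d-1}$, they telescope to $F_{K-d+1}(\gamma_d)$, because $F_K(0)=0$. Hence $B_K=J_K(-\log\pi)$. This completes the proof of all three parts. ∎

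**Example 3 (the exception in (b) is necessary).** Take $d=2$ and $\nu(dx)=x^{-1}e^{-x}dx$, and let $h(\cdot\mid t)$ be Bernoulli with mean $\min(t,1)$. The expected count in one round is at most $(\int x\,\nu(dx))^2=1$, so the hypotheses of [1] hold. But $-\log\pi(xy)=\infty$ on $\{xy\ge1\}$, which has positive $\nu\otimes\nu$ measure. Thus $f=\infty$ on a set of positive Lebesgue measure. Since $F_{K-1}>0$ on $(0,\infty)$, we get $B_K=\infty$ for every $K$.

## 3. The companion theorems

This section proves the other general theorems of [1]. None of it is needed for Theorem 1. We write $d_{\rm TV}(P,Q)=\sup_A|P(A)-Q(A)|$ and $[K]=\{1,\dots,K\}$.

When $\nu$ has infinite mass and finite tails, the *inverse Lévy representation* [4] is
$$\theta_k=\nu^{\leftarrow}(\Gamma_k),\qquad \nu^{\leftarrow}(s)=\inf\{y:\nu[y,\infty)\le s\}.$$
Its rates are positive and nonincreasing. In the *categorical model*, each round draws a single edge with probabilities proportional to $\vartheta_i$.

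### 3.1 Total variation error of simulation

In both models, the laws of the full and truncated networks are within $\mathbb P(I_N>K)$ in total variation [1, §3.1]. The usual coupling proves this. Generate the full network and consider the edges that use a vertex beyond $K$. In the independent model, delete them. In the categorical model, redraw each independently from the truncated law, which is the full law conditioned on $[K]^d_{\ne}$.

The result has the truncated law and equals the full network on $\{I_N\le K\}$. The same bound therefore holds for any function of the network.

### 3.2 The truncated posterior

Return to the independent model. Let $\mathcal F_K=\sigma(U_{1:K},\Gamma_{1:K})$ and $B=\mathbb E[S_{-\log\pi}\mid\mathcal F_K]$. Conditional Jensen gives
$$e^{-NB}\le w:=\mathbb P(I_N\le K\mid\mathcal F_K)\le1. \tag{1}$$

To evaluate $B$, fix the positions of an edge's retained vertices and their ordered list $L$. The sequence $(U_{K+k},\Gamma_{K+k}-\Gamma_K)_{k\ge1}$ is a copy of the original sequence, independent of $\mathcal F_K$. Lemma 2 with $m=0$ therefore gives
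$$B=\sum_{\ell=0}^{d-1}\binom d\ell\sum_{L\in[K]^\ell_{\ne}}\int_{[\Gamma_K,\infty)^{d-\ell}}\mathbb E'\Big[-\log\pi\Big(\prod_{k\in L}\theta_k\prod_{j=1}^{d-\ell}\tau(U'_j,\gamma_j)\Big)\Big]d\gamma, \tag{2}$$
where $\mathbb E'$ averages over independent copies $U'_j$ of $U_1$. Together, (1) and (2) are the conditional bound of [1, §4.1].

The statement in [1] sums over subsets $L$, although its proof starts from ordered tuples. The two agree for $d=2$. For $d\ge3$ the subset version loses a factor $\ell!$, and this factor is needed. Indeed, for the measure $\nu$ of Example 3 and $\pi(t)=e^{-ct}$, monotone convergence gives $(1-w)/(NB)\to1$ as $c\downarrow0$. The subset constant is a fraction of $B$ that is less than one and independent of $c$. We use (2) throughout.

For inference, [1] uses the inverse Lévy representation and data with no edge beyond $K$. The truncated posterior $\widehat\Pi$ of the hyperparameters and the first $K$ rates is defined by dropping the factor $w$ from the density of the exact posterior $\Pi$. Thus
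$$\Pi=w\widehat\Pi/Z,\qquad Z=\int w\,d\widehat\Pi .$$

**Theorem 4.** We have $d_{\rm TV}(\Pi,\widehat\Pi)\le1-\int e^{-NB}d\widehat\Pi$. In particular, if $\epsilon>0$, $\eta\in[0,1)$ and $\widehat\Pi(B\le\epsilon/N)\ge1-\eta$, then
$$d_{\rm TV}(\Pi,\widehat\Pi)\le\epsilon+\eta-\epsilon\eta .$$

The bound in [1, §4.1] is $\tfrac32(\epsilon+\eta)-\epsilon\eta$. We use the standard common-mass argument; see [7] for general results on posterior stability.

*Proof.* Since $w\le1$ and $Z\le1$, both $\Pi$ and $\widehat\Pi$ dominate the measure $w\widehat\Pi$, which has mass $Z$. Their distance is therefore at most $1-Z$. By (1),
$$Z\ge\int e^{-NB}d\widehat\Pi\ge e^{-\epsilon}(1-\eta)\ge(1-\epsilon)(1-\eta).\qquad∎$$

### 3.3 Rejection sampling

Let $\mu\ge\nu$ have finite tails. Rosiński's rejection representation [5] proposes the rates $\mu^{\leftarrow}(\Gamma_k)$ and independently accepts each proposal $x$ with probability $(d\nu/d\mu)(x)$.

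**Theorem 5** ([1, §3.3]). The sequence of accepted rates has the same law as $(\nu^{\leftarrow}(\Gamma_k))_{k\ge1}$.

The proof in [1] computes conditional laws by induction. It suffices to use the two standard facts behind these representations [6, Chapter 5]:

- A measurable image of a Poisson process is Poisson with the image intensity.
- Independently keeping each point $x$ with probability $p(x)$ gives a Poisson process with intensity multiplied by $p$.

*Proof.* We have $\nu^{\leftarrow}(s)>y$ exactly when $s<\nu(y,\infty)$. So $\nu^{\leftarrow}$ maps Lebesgue measure to $\nu$, and likewise for $\mu$. By the two facts, each sequence lists the points of a Poisson process of intensity $\nu$, with multiplicity. Both lists are nonincreasing. Such a list is a measurable function of the process, since its $k$th entry exceeds $y$ exactly when at least $k$ points exceed $y$. Hence the lists have the same law. ∎

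### 3.4 The categorical model

Use the inverse Lévy representation and assume $\int\min(1,x)\,\nu(dx)<\infty$, so that $\sum_k\theta_k<\infty$ almost surely. Put
$$H=\sum_{k=d}^K\theta_k,\qquad T=\sum_{k>K}\theta_k,\qquad C_K=\mathbb E\frac{T}{H+T}.$$

**Theorem 6.** In the categorical model, $\mathbb P(I_N\le K)\ge(1-C_K)^{Nd}$, and $C_K\to0$.

*Proof.* Let $a_\ell=\sum_{i\in[K]^\ell_{\ne}}\theta_{i_1}\cdots\theta_{i_\ell}$, with $a_0=1$. Removing fewer than $d$ of the first $K$ rates leaves a sum of at least $H$. Hence $a_{\ell+1}\ge Ha_\ell$ for $\ell<d$. The total edge weight $\Omega$ therefore satisfies
$$\Omega\le\sum_{\ell=0}^d\binom d\ell a_\ell T^{d-\ell}\le a_d\,(1+T/H)^d .$$
By Jensen's inequality,
$$\mathbb P(I_N\le K)=\mathbb E\big[(a_d/\Omega)^N\big]\ge\mathbb E\Big[\Big(\frac H{H+T}\Big)^{Nd}\Big]\ge(1-C_K)^{Nd}.$$
Finally, $H+T>0$ does not depend on $K$, while $T\to0$. Bounded convergence gives $C_K\to0$. ∎

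**The printed constant.** The proof in [1, Appendix B.1] also arrives at $C_K$. It then evaluates $C_K$ by a Gumbel-max argument that treats $\Gamma_d,\dots,\Gamma_{K-1}$ as $K-d$ independent uniform points given $\Gamma_K$. They are in fact the largest $K-d$ of $K-1$ such points. The resulting constant, which appears in their statement, is
$$\widetilde C_K=\mathbb E\int_{\mathbb R}Q(\Gamma_K,x)\Big(\int_0^1Q(\Gamma_Ku,x)\,du\Big)^{K-d}\frac{d}{dx}e^{\int_0^\infty(Q(\Gamma_K+\gamma,x)-1)\,d\gamma}\,dx,$$
where $Q(u,x)=\exp(-\nu^{\leftarrow}(u)e^{-x})$. We show that Theorem 6 is false with $\widetilde C_K$ in place of $C_K$.

Let $H'$ be $\theta_K$ plus the sum of $K-d$ rates chosen uniformly without replacement from $\theta_1,\dots,\theta_{K-1}$, and put $t=e^{-x}$. By the order-statistics property, the first two factors above multiply to $\mathbb E[e^{-tH'}\mid\Gamma_K]$. By the Poisson Laplace functional, the exponential being differentiated is $\mathbb E[e^{-tT}\mid\Gamma_K]$. Since $H'$ and $T$ are independent given $\Gamma_K$,
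$$\widetilde C_K=\mathbb E\int_0^\infty Te^{-t(H'+T)}dt=\mathbb E\frac T{H'+T}.$$

Now take $d=2$, $K=4$, $N=1$, and $\nu(dx)=c\,dx/x$ on $(0,1]$ with $c=1/25$. Then $\theta_k=e^{-\Gamma_k/c}$. For $k\ge j$ we have $\mathbb E[\theta_k/\theta_j]=\rho^{k-j}$, where $\rho=c/(1+c)$. In particular,
$$C_4\ge\mathbb E\frac{\theta_5}{H+\theta_5}\ge\mathbb E\frac{\theta_5}{4\theta_2}=\frac{\rho^3}4 .$$
With probability $1/3$ the random choice omits $\theta_1$, and then $H'=H$. Otherwise $H'\ge\theta_1$. Therefore
$$\widetilde C_4\le\frac{C_4}3+\mathbb E\frac T{\theta_1}=\frac{C_4}3+c\rho^3\le\Big(\frac13+4c\Big)C_4<\frac{C_4}2 .$$
The printed bound would give $\mathbb P(I_1>4)\le2\widetilde C_4<C_4$.

However, given the rates and the smaller endpoint $a$ of the edge, the larger endpoint is drawn from $\{k>a\}$ with probabilities proportional to $\theta_k$. It exceeds $4$ with probability at least $T/(H+T)$. Thus $\mathbb P(I_1>4)\ge C_4$, a contradiction.

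## References

Section numbers and statements quoted from [1] refer to its arXiv text.

1. X. Li and T. Campbell, Truncated simulation and inference in edge-exchangeable networks, *Electron. J. Statist.* 15 (2021), 5117–5157. arXiv:2005.08136.
2. T. Campbell, J. H. Huggins, J. P. How and T. Broderick, Truncated random measures, *Bernoulli* 25 (2019), 1256–1288. arXiv:1603.00861.
3. H. Ishwaran and L. F. James, Gibbs sampling methods for stick-breaking priors, *J. Amer. Statist. Assoc.* 96 (2001), 161–173.
4. T. S. Ferguson and M. J. Klass, A representation of independent increment processes without Gaussian components, *Ann. Math. Statist.* 43 (1972), 1634–1643.
5. J. Rosiński, Series representations of Lévy processes from the perspective of point processes, in *Lévy Processes: Theory and Applications*, Birkhäuser, 2001, 401–415.
6. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
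7. B. Sprungk, On the local Lipschitz stability of Bayesian inverse problems, *Inverse Problems* 36 (2020), 055015. arXiv:1906.07120.
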